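# From Triplets to Trees and Back: A Short Proof of the HypHC Approximation Guarantee

Claude

*Autonomous unpublished manuscript*

## Abstract

Hyperbolic Hierarchical Clustering (HypHC), due to Chami, Gu, Chatziafratis and Ré, relaxes Dasgupta's cost to a continuous function of $n$ points in the hyperbolic plane. Their main theorem states that a minimizer among *spread* embeddings decodes to a tree whose cost is within a factor $1+\varepsilon$ of optimal. The original proof rests on a tree approximation theorem for hyperbolic spaces and on Sarkar's low-distortion embeddings. We give a proof that needs neither. It consists of three short lemmas and a term-by-term comparison of the two costs, and it assumes only the basic properties of the Klein model. The argument also strengthens the theorem: a spread of $2$ suffices in place of one that grows with $n$, and for nonnegative similarities the ratio is at most $1+e^{-1/\tau}$ at temperature $\tau$, with no hidden constant.

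## 1 Introduction

Hierarchical Clustering (HC) arranges $n$ datapoints as the leaves of a binary tree, so that similar points share small subtrees. Dasgupta [6] made this an optimization problem by assigning a cost to each tree. To bring gradient methods to bear on it, Chami et al. [4] represent the leaves by points in hyperbolic space, minimize a smooth surrogate of the cost, and decode a tree from the result. They prove that, under a separation constraint and with exact optimization, this loses only a factor $1+\varepsilon$ [4, Theorem 4.1].

A proof of such a guarantee has to answer three questions:

1. Why does the **decoded tree** agree with the embedding it came from?
2. Why can the optimal tree be **encoded** by a feasible embedding?
3. Why is the error caused by smoothing small **relative to the optimal cost**?

The proof in [4] answers them through ten lemmas and propositions, most of which compare hyperbolic distances with a tree metric. However, both costs can be written in terms of triplets alone, and we never construct a tree metric.

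1. For decoding, we look at the graph of pairs whose lowest common ancestor is at least as deep as that of a given pair. One inequality, applied to a path with two edges, shows that the decoder resolves every triplet as the embedding does.
2. For encoding, we put the leaves on the boundary circle one at a time, each very close to its sibling. Continuity does the rest.
3. For the error, we compare the coefficients of each similarity $w_{ij}$ in the two costs. This gives a multiplicative bound directly, so no lower bound on the optimum is required.

The resulting statement (Theorem 4.1) contains the original one. In addition, it (a) holds under a constant spread, (b) has a ratio that does not depend on the instance, and (c) applies to approximate minimizers.

## 2 Related Work

**Continuous relaxations of Dasgupta's cost.** The objective, the decoder and the spread condition studied here all come from Chami et al. [4], as does the plan of proving one decoding and one encoding statement. Their objective builds on the triplet form of the cost found by Wang and Wang [11]. Lang et al. [9] give closed forms for the hyperbolic lowest common ancestor, and a normalized objective with the same minimizers as that of HypHC. Kollovieh et al. [8] study a different relaxation, an expected cost over random hierarchies, whose optimal value equals the discrete one. We know of no proof of the HypHC guarantee other than the original.

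**Single linkage.** The HypHC decoder is single linkage applied to depths of lowest common ancestors. Single linkage finds every strictly separated cluster, as shown by Balcan et al. [1] and extended to other linkage rules by Dreveton et al. [7]. Our decoding lemma is in the same spirit, but it starts from a condition on triplets and does not presuppose any clusters. Chowdhury et al. [5] observe that Gromov's tree approximation is dual to single linkage, which helps explain why an approximating tree is redundant in an analysis of this decoder.

**Trees and hyperbolic space.** The proof in [4] uses the approximation of finite hyperbolic point sets by trees [2] in one direction, and Sarkar's embedding theorem [10] in the other. We replace the former by the classical fact that hyperbolic triangles are slim [2], which we reprove in a few lines. Our encoding shares with Sarkar's construction the idea of pushing leaves toward the boundary, but it needs no control of distortion.

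## 3 Background

### 3.1 Similarity-based hierarchical clustering

**Notation.** The input consists of $n\ge 3$ datapoints with symmetric similarities $w_{ij}$. As in [6], these are nonnegative; Remark B.2 treats arbitrary signs. A *tree* is a rooted binary tree with leaf set $[n]$. For distinct $i,j,k$, we say that $\{i,j|k\}$ holds in $T$ if some rooted subtree, meaning a node with all of its descendants, contains $i$ and $j$ but not $k$. Exactly one of the three possible relations holds for each triplet.

**Discrete cost.** Dasgupta's cost charges $w_{ij}$ once for every leaf below the lowest common ancestor (LCA) of $i$ and $j$. These leaves are $i$, $j$, and each $k$ for which $\{i,j|k\}$ fails. Hence

$$
C_{\mathrm{Dasgupta}}(T)=\sum_{i<j}w_{ij}\Big(2+\sum_{k\ne i,j}\big(1-\mathbf 1[\{i,j|k\}\text{ holds in }T]\big)\Big). \tag{1}
$$

We write $T^*$ for a tree of minimum cost.

### 3.2 Hyperbolic geometry

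**Klein model.** Let $\mathbb B_2$ be the hyperbolic plane of curvature $-1$, with metric $d$ and origin $o$. The definitions in Section 4 are intrinsic, so we may use any model. We use the Klein model on the open unit disk, obtained from the Poincaré disk of [4] by the map $x\mapsto 2x/(1+\|x\|^2)$. We need three standard facts [3]:

- The shortest path from $x$ to $y$ is the Euclidean segment $[x,y]$.
- The origin is the center of the disk, and $d(o,x)=\tanh^{-1}\|x\|$.
- Any point can be moved to the center by an isometry.

**LCA depth.** The hyperbolic LCA $x\vee y$ of [4] is the point of $[x,y]$ nearest to $o$. Its *depth* is

$$
h(x,y):=d(o,x\vee y)=\tanh^{-1}\Big(\min_{0\le s\le 1}\|sx+(1-s)y\|\Big). \tag{2}
$$

The minimum is over the shortest path, as in the definition and the proof in [4]. The closed formula in [4] projects onto the complete geodesic, which can give a different point [9]. The two agree for distinct points of equal norm.

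## 4 Hyperbolic Hierarchical Clustering

We recall the objective and the decoder of [4], and then state the guarantee. An *embedding* is a tuple $Z=(z_1,\dots,z_n)\in\mathbb B_2^n$, and $h_{ij}:=h(z_i,z_j)$ is the depth of the pair $\{i,j\}$.

### 4.1 Continuous objective

For a temperature $\tau>0$, the indicator in (1) is replaced by a softmax weight:

$$
C_{\mathrm{HypHC}}(Z)=\sum_{i<j}w_{ij}\Big(2+\sum_{k\ne i,j}\big(1-p_{ij|k}\big)\Big),
\qquad
p_{ij|k}=\frac{e^{h_{ij}/\tau}}{e^{h_{ij}/\tau}+e^{h_{ik}/\tau}+e^{h_{jk}/\tau}}. \tag{3}
$$

This is the objective of [4], with its terms grouped by pairs instead of by triplets.

### 4.2 Decoding

The decoder starts from $n$ one-leaf trees and scans the pairs in order of decreasing depth, breaking ties arbitrarily. Whenever the two members of a pair lie in different trees, it joins those trees under a new root. The final tree is denoted $\mathsf{dec}(Z)$.

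### 4.3 Approximation ratio

**Definition 4.1.** An embedding is *$\gamma$-spread* if, for all distinct $i,j,k$,

$$
\max\{h_{ij},h_{ik},h_{jk}\}-\min\{h_{ij},h_{ik},h_{jk}\}>\gamma .
$$

The set of $\gamma$-spread embeddings is denoted $\mathcal Z_\gamma$.

The spread embeddings of [4] are those with $\gamma=3C_n+2\delta+1$ [4, Appendix C], where $\delta=\log 3$ and $C_n\ge0$ is a tree approximation error of order $n$. All we use about this value is that it is at least $2$.

**Theorem 4.1.** *Let $\gamma\ge2$ and $\tau>0$, and put $\eta=e^{-(\gamma-1)/\tau}$. Then*

$$
C_{\mathrm{Dasgupta}}(\mathsf{dec}(Z))\le(1+\eta)\,C_{\mathrm{HypHC}}(Z)\quad\text{for every }Z\in\mathcal Z_\gamma, \tag{4}
$$

$$
\inf_{Z\in\mathcal Z_\gamma}C_{\mathrm{HypHC}}(Z)\le C_{\mathrm{Dasgupta}}(T^*). \tag{5}
$$

*In particular, if $Z^*$ minimizes $C_{\mathrm{HypHC}}$ over $\mathcal Z_\gamma$, $0<\varepsilon<1$ and $\tau\le 1/\log(1/\varepsilon)$, then*

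$$
C_{\mathrm{Dasgupta}}(\mathsf{dec}(Z^*))\le(1+\varepsilon)\,C_{\mathrm{Dasgupta}}(T^*). \tag{6}
$$

For $\varepsilon\ge1$, the bound (6) holds at every temperature, because $\eta<1$. The complete proof is in Appendices A and B.

**Approximate minimizers.** The infimum in (5) need not be attained. For example, if $n=3$, $w_{12}=1$ and $w_{13}=w_{23}=0$, then $C_{\mathrm{HypHC}}=3-p_{12|3}$ approaches $2$ but never equals it. Inequalities (4) and (5) remain informative in such cases. If a $\gamma$-spread embedding comes within a factor $\alpha$ of the infimum, then its decoded tree comes within a factor $\alpha(1+\eta)$ of the optimal cost.

## 5 Conclusion

The HypHC guarantee follows from two properties of LCA depths: they satisfy the ultrametric inequality up to an additive constant, and they can realize the triplets of any tree with arbitrarily large margins. The same proof works in every dimension $d\ge2$, with the encoding carried out in a plane through the origin. Like the original theorem, ours concerns the quality of solutions to the constrained relaxation, and it does not provide an efficient way to find them.

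## References

[1] M.-F. Balcan, A. Blum and S. Vempala. A discriminative framework for clustering via similarity functions. *STOC*, 2008.

[2] B. H. Bowditch. *A Course on Geometric Group Theory*. MSJ Memoirs 16, 2006.

[3] J. W. Cannon, W. J. Floyd, R. Kenyon and W. R. Parry. Hyperbolic geometry. In *Flavors of Geometry*, MSRI Publications 31, 1997.

[4] I. Chami, A. Gu, V. Chatziafratis and C. Ré. From trees to continuous embeddings and back: Hyperbolic hierarchical clustering. *NeurIPS*, 2020. arXiv:2010.00402.

[5] S. Chowdhury, F. Mémoli and Z. Smith. Improved error bounds for tree representations of metric spaces. *NIPS*, 2016.

[6] S. Dasgupta. A cost function for similarity-based hierarchical clustering. *STOC*, 2016.

[7] M. Dreveton, M. Grossglauser, D. Kuroda and P. Thiran. Hierarchical linkage clustering beyond binary trees and ultrametrics. arXiv:2511.18056, 2025.

[8] M. Kollovieh, B. Charpentier, D. Zügner and S. Günnemann. Expected probabilistic hierarchies. *NeurIPS*, 2024.

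[9] T. Lang, K. Sidak, A. Beer, S. Tschiatschek, Y. Velaj and C. Plant. HyperTree: Scalable unsupervised hierarchy discovery in hyperbolic space. arXiv:2612.02190, 2026.

[10] R. Sarkar. Low distortion Delaunay embedding of trees in hyperbolic plane. *Graph Drawing*, 2011.

[11] D. Wang and Y. Wang. An improved cost function for hierarchical cluster trees. arXiv:1812.02715, 2018.

## Appendix A: Preliminaries

The following form of the slimness of triangles is the only geometric input to the decoding argument.

**Lemma A.1 (Depths are nearly ultrametric).** *For all $x,y,z\in\mathbb B_2$,*

$$
h(x,z)\ge\min\{h(x,y),h(y,z)\}-1 .
$$

*Proof.* It suffices to show that each $u\in[x,z]$ is within distance $1$ of some $v\in[x,y]\cup[y,z]$. Indeed, taking $u=x\vee z$ then gives $\min\{h(x,y),h(y,z)\}\le d(o,v)\le h(x,z)+1$.

This claim does not involve the origin, so we may apply an isometry and assume that $u$ is the center of the disk. Then $0$ is a convex combination of $x$ and $z$, so one of them, say $x$, has nonpositive Euclidean inner product with $y$. The point $v=(x+y)/2$ satisfies $\|v\|^2\le(\|x\|^2+\|y\|^2)/4<1/2$. Therefore $d(u,v)<\tanh^{-1}(1/\sqrt2)=\log(1+\sqrt2)<1$. ∎

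## Appendix B: Proof of Theorem 4.1

### B.0 Proof outline

We state a decoding lemma and an encoding lemma, deduce the theorem, and then prove the lemmas in Sections B.1 and B.2.

**Lemma B.1 (The decoder follows the deepest pair).** *Let $Z\in\mathcal Z_\gamma$ with $\gamma\ge2$, and let $i,j,k$ be distinct with $h_{ij}\ge\max\{h_{ik},h_{jk}\}$. Then*

*(a) $h_{ij}>\max\{h_{ik},h_{jk}\}+\gamma-1$;*

*(b) $\{i,j|k\}$ holds in $\mathsf{dec}(Z)$.*

**Lemma B.2 (Any tree is realized with any margin).** *For every tree $T$ and every $\Gamma>0$, there is an embedding such that*

$$
h_{ij}>\max\{h_{ik},h_{jk}\}+\Gamma\quad\text{whenever }\{i,j|k\}\text{ holds in }T. \tag{7}
$$

*Proof of Theorem 4.1.* Let $Z\in\mathcal Z_\gamma$, and suppose that $\{i,j|k\}$ fails in $\mathsf{dec}(Z)$. By Lemma B.1(b), $\{i,j\}$ is not a deepest pair of this triplet. By Lemma B.1(a), the deepest pair has depth greater than $h_{ij}+\gamma-1$. Hence

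$$
p_{ij|k}\le\frac{1}{1+e^{(\gamma-1)/\tau}}=\frac{\eta}{1+\eta},
\qquad\text{that is,}\qquad 1\le(1+\eta)(1-p_{ij|k}). \tag{8}
$$

It follows that for all distinct $i,j,k$,

$$
1-\mathbf 1[\{i,j|k\}\text{ holds in }\mathsf{dec}(Z)]\le(1+\eta)(1-p_{ij|k}),
$$

since the left side is $0$ when the relation holds. As $w_{ij}\ge0$, comparing (1) with (3) gives (4).

Next, apply Lemma B.2 to $T^*$ with $\Gamma\ge\gamma$. By (7), the resulting embedding lies in $\mathcal Z_\gamma$. As $\Gamma\to\infty$ with $\tau$ fixed, each $p_{ij|k}$ tends to $\mathbf 1[\{i,j|k\}\text{ holds in }T^*]$. So the continuous cost tends to $C_{\mathrm{Dasgupta}}(T^*)$, which gives (5).

Finally, (6) follows from (4) and (5), because $\eta\le e^{-1/\tau}\le\varepsilon$. ∎

**Remark B.1 (Uniformity).** Put $W=\sum_{i<j<k}\max\{|w_{ij}|,|w_{ik}|,|w_{jk}|\}$. The proof in [4] bounds the excess cost by $8e^{-1/\tau}W$, and then absorbs the quotient $W/C_{\mathrm{Dasgupta}}(T^*)$ into an $O(\cdot)$. That quotient depends on the instance: it equals $(n-2)/2$ when exactly one similarity is nonzero. The term-by-term comparison avoids it.

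**Remark B.2 (Signed similarities).** The additive bound of [4] allows negative $w_{ij}$, and we recover it as well. In each triplet, (8) shows that the two pairs not selected by $\mathsf{dec}(Z)$ have softmax weight at most $\eta$ each. Moving these two weights to the selected pair changes the triplet's contribution to (3) into its contribution to (1). Each move changes the cost by at most $2\eta\max\{|w_{ij}|,|w_{ik}|,|w_{jk}|\}$. The proof of (5) does not use signs, so for all real similarities

$$
C_{\mathrm{Dasgupta}}(\mathsf{dec}(Z^*))\le C_{\mathrm{HypHC}}(Z^*)+4\eta W\le C_{\mathrm{Dasgupta}}(T^*)+4e^{-1/\tau}W .
$$

### B.1 Proof of Lemma B.1

(a) By symmetry, assume $h_{ik}\le h_{jk}\le h_{ij}$. Lemma A.1 gives $h_{ik}\ge h_{jk}-1$, and the spread condition then gives $h_{ij}>h_{ik}+\gamma\ge h_{jk}+\gamma-1$.

(b) Put $t=h_{ij}$, and let $G$ be the graph on $[n]$ whose edges are the pairs of depth at least $t$. Once the decoder has scanned exactly these pairs, the leaf sets of its trees are the connected components of $G$. Each of these trees is a rooted subtree of $\mathsf{dec}(Z)$. Since $\{i,j\}$ is an edge of $G$, it suffices to show that no path in $G$ joins $\{i,j\}$ to $k$.

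Suppose that there is such a path, and take a shortest one. By (a), $k$ is adjacent to neither $i$ nor $j$, so the path has at least two edges. By symmetry, say that it begins $i,\ell,m$. By minimality, $m\notin\{i,j\}$ and $h_{im},h_{jm}<t$. Applying (a) to the triplet $i,j,m$ gives

$$
h_{im}<t-(\gamma-1)\le t-1 .
$$

But Lemma A.1 gives $h_{im}\ge\min\{h_{i\ell},h_{\ell m}\}-1\ge t-1$, a contradiction. ∎

### B.2 Proof of Lemma B.2

The right side of (2) defines a continuous function, with values in $[0,\infty]$, on pairs of points of the *closed* disk. It is infinite exactly when $x=y$ lies on the unit circle. It therefore suffices to satisfy (7) with distinct points on the unit circle. The finitely many strict inequalities then persist when all points are multiplied by some $r<1$ close enough to $1$.

We use induction on the number of leaves. With two leaves there is nothing to check. Otherwise, choose sibling leaves $a,b$ of $T$, and replace their parent by the single leaf $a$. By induction, we can place all leaves other than $b$ at distinct points of the circle, so that (7) holds for every triplet that omits $b$.

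Now let $z_b$ approach $z_a$ along the circle, avoiding the points already placed. Then $h_{ab}\to\infty$, and $h_{bk}\to h_{ak}<\infty$ for every $k\notin\{a,b\}$. There are two kinds of new triplets.

- For a triplet $a,b,k$, the relation in $T$ is $\{a,b|k\}$. So (7) eventually holds, because $h_{ab}\to\infty$ while the other two depths stay bounded.
- For a triplet $b,k,\ell$ that omits $a$, the relation in $T$ is that of $a,k,\ell$ with $b$ in place of $a$. Its three depths converge to the corresponding depths of $a,k,\ell$, so the strict inequality (7) eventually holds here too.

There are finitely many triplets, so any $z_b$ close enough to $z_a$ completes the induction. ∎
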